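# Chain doubling and a fractal Weyl law up to doubly exponential height for hyperbolic surfaces with long funnels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weich showed that the lowest resonances of a three-funnel surface with long funnels form finitely many chains. We show that new chains appear at greater heights. For the symmetric surface with funnel width $\ell$, their number doubles each time the height is multiplied by $e^{\ell/2}$. This gives a two-sided fractal Weyl law, with exponent $1+\delta$ and absolute constants, up to heights doubly exponential in $\ell$. The same law holds on open sets of surfaces of every topological type. For every ratio of funnel widths in Weich's theorem, we show that the number of chains grows at least like a power of the height.

## 1. Introduction

Let $X$ be an infinite-area convex cocompact hyperbolic surface with Euler characteristic $\chi<0$, and let $\delta$ be the dimension of its limit set. The Selberg zeta function
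$$Z(s)=\prod_\gamma\prod_{k\ge0}\bigl(1-e^{-(s+k)l(\gamma)}\bigr),$$
where $\gamma$ runs over the oriented primitive closed geodesics, extends to an entire function. Its non-real zeros are the non-real resonances, with multiplicity [PP, Bo]. Put
$$N(\sigma,T)=\#\{\text{resonances } s:\ \operatorname{Re}s>-\sigma,\ 1\le \operatorname{Im}s\le T\}.$$

### Known results

Let $n_1,n_2,n_3$ be positive integers satisfying the strict triangle inequalities, and put $\nu=n_1+n_2+n_3$. Let $X_{n_1,n_2,n_3}(\ell)$ be the three-funnel surface with widths $n_i\ell$. Weich [W] proved that $Z(\zeta/\ell)\to P(e^{-\zeta})$ locally uniformly as $\ell\to\infty$, where
$$P(z)=(1-z^{n_1}-z^{n_2}-z^{n_3})^2-4z^{\nu}.$$
So the zeros of size $O(1/\ell)$ form $\nu$ chains, counted with multiplicity, with spacing $2\pi/\ell$. This has been extended as follows.

* Pollicott and Vytnova [PV] showed that for $X_{1,1,1}(\ell)$ the zeros with $\operatorname{Re}s\ge0$ follow four explicit curves up to height $e^{(1+\varkappa)\ell/2}$, for some $\varkappa>0$.
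* Li, Matheus, Pan and Tao [LMPT], and independently Talbott [Ta], extended Weich's theorem to general topology, with exponentially small errors.
* For each fixed $M$, [LMPT] also approximates $Z$ by an "intermediate zeta function" in the region $|\operatorname{Re}s|\le C/\ell$, $|\operatorname{Im}s|\le e^{M\ell}$.

Since $\delta\asymp1/\ell$, the quantity $T^\delta$ stays bounded in each of these regimes.

The fractal Weyl conjecture [LSZ] predicts $N(\sigma,T)\asymp T^{1+\delta}$ for large $\sigma$. The upper bound is due to Zworski [Zw] and Guillopé–Lin–Zworski [GLZ]; see [So] for recent refinements. The known general lower bounds in strips, which go back to Guillopé–Zworski [GZ], are sublinear. The authors of [LMPT] note that the sharp lower bound is not known in any nontrivial example. They conjecture that their intermediate zeta functions have a growth pattern similar to the fractal Weyl law.

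### New results

Call $X$ **$x$-regular** if it has shear coordinates $(x_e)$ on a trivalent ribbon graph with
$$x\le x_e\le x+e^{-x}\quad\text{for every edge }e$$
(see §2). Such surfaces form a set with nonempty interior in every topological type. The surface $X_{1,1,1}(\ell)$ is $\ell/2$-regular.

**Theorem A (fractal Weyl law).** There are absolute constants $K,c,C>0$ with the following property. If $X$ is $x$-regular and $K/x\le\sigma\le1-K/x$, then
$$c\,|\chi|\,x\,T^{1+\delta}\le N(\sigma,T)\le C\,|\chi|\,x\,T^{1+\delta}\qquad\text{for }\ e^{2K}\le T\le\exp(e^{\sigma x}).$$

At the top of this range $T^\delta\asymp2^{e^{\sigma x}/x}$. For fixed $\sigma$, the fractal factor is therefore doubly exponentially large.

The next theorem gives the exact density and locates the resonances.

**Theorem B (chain doubling).** There are absolute constants $x_0,c_0,c_1>0$ with the following property. Let $X$ be $x$-regular with $x\ge x_0$, let $n\ge0$ be an integer, and let $0<\sigma<1$. Put
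$$\lambda=e^{-x},\qquad q=6|\chi|,\qquad b=(n+\lambda^{-\sigma})\lambda .$$
Put $\eta(t)=|\sin(t\lambda^n)|$ if $n\ge1$, and $\eta(t)=1$ if $n=0$. The following hold with absolute implied constants.

(i) Suppose that $1\le T_1\le T_2$ and
$$\lambda^\sigma+b\,t\lambda^n\le c_0\,\eta(t)\qquad\text{for all }t\in[T_1,T_2].\tag{1}$$
Then the number of resonances with $\operatorname{Re}s>-\sigma$ and $T_1\le\operatorname{Im}s\le T_2$ is
$$\frac{q2^n}{2\pi}\Bigl((x+O(\lambda))(T_2-T_1)+O(\sigma x)\Bigr).$$

(ii) Suppose that $T\ge1$ and
$$\beta:=\frac1T+\lambda^\sigma\Bigl(1+\frac1{T\lambda^n}\Bigr)+b\,(1+T\lambda^n)\le c_1.$$
Then $N(\sigma,T)=\dfrac{qx}{2\pi}\,2^n\,T\,(1+O(\beta))$.

(iii) Let $n\ge1$, and let $s$ be a resonance with $\operatorname{Re}s\ge-\sigma$ and $t=\operatorname{Im}s\ge1$. Suppose that $\kappa:=b(1+t\lambda^n)\le c_1$. Then $e^{x\operatorname{Re}s}$ lies within $O(\kappa)$ of the interval with endpoints
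$$2|\cos(t\lambda^n/2)|\quad\text{and}\quad2|\sin(t\lambda^n/2)|.$$

For $X_{1,1,1}(\ell)$, part (i) gives on average $3\cdot2^n$ resonances per period $2\pi/\ell$. Weich's regime is $n=0$, and that of Pollicott–Vytnova is $n=1$. Here $n$ may be as large as a small multiple of $e^{\ell/2}$.

Fix $\sigma$ and let $x,T\to\infty$ with $T\le\exp(e^{\sigma x})$. If the distance from $\log T$ to the thresholds $x(\mathbb Z-\sigma)$ tends to infinity, then (ii) gives
$$N(\sigma,T)\sim\frac{3|\chi|x}{\pi}\,2^{\lfloor\sigma+(\log T)/x\rfloor}\,T.\tag{2}$$

For $n=1$, the endpoints in (iii) trace two of the curves of [PV]. Thus these two curves enclose the resonances at every scale $n$ in our range. In particular, fix $\sigma$ and a small $\varepsilon>0$, and let $x\to\infty$ with $1\le n=o(e^x)$. The window $|t\lambda^n-\pi/2|\le\varepsilon$ of the strip contains $\asymp\varepsilon|\chi|x\,t^{1+\delta}$ resonances, and *all* of them satisfy
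$$\operatorname{Re}s=\tfrac\delta2\,(1+O(\varepsilon)+o(1)).$$
The line $\operatorname{Re}s=\delta/2$ is the one appearing in the Jakobson–Naud conjecture [JN].

The last theorem covers all of Weich's families.

**Theorem C (all ratios).** Let $X=X_{n_1,n_2,n_3}(\ell)$ as above, put $\lambda=e^{-\ell/2}$, and fix an integer $M\ge0$. There is a polynomial $P_M(z;\theta)$ in $z$, whose coefficients are trigonometric polynomials in $\theta\in\mathbb R^M$, with $P_M(z;0)=P(z)$ and the following properties. Let $d_M$ be its degree in $z$. Let $T=T(\ell)$ satisfy $T\lambda^M\to\infty$ and $T\lambda^{M+1}\to0$ as $\ell\to\infty$.

(i) Uniformly for $|t|\le T$ and bounded $\zeta$,
$$Z(it+\zeta/\ell)-P_M(e^{-\zeta-i\ell t};\,t\lambda,\dots,t\lambda^M)\to0 .$$

(ii) For every $\varepsilon>0$ there is $K$ such that, for large $\ell$ and all $t\in[0,T]$ outside a set of measure at most $\varepsilon T$, the box
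$$|\operatorname{Re}s|<K/\ell,\qquad t<\operatorname{Im}s<t+2\pi/\ell$$
contains exactly $d_M$ resonances.

(iii) We have $d_M\ge\nu\,2^{\lfloor M/\nu\rfloor}$. For $(n_1,n_2,n_3)=(1,1,1)$ we have $d_M=3\cdot2^M$.

Weich's theorem is the case $M=0$, $t=0$. Part (i) is a version of the approximation in [LMPT] and is not claimed as new. The new content is the count (ii)–(iii). It shows that at most heights below $T$ there are at least $\frac\nu2T^{2\log2/(\nu\ell)}$ chains.

**What is not proved.** The range in Theorem A is finite, so we do not prove the fractal Weyl conjecture for a fixed surface as $T\to\infty$. For unequal $n_i$, the exponent in Theorem C is smaller than $\delta$.

**Method.** We refine the transfer operator to discs of size about $1/T$, as in [GLZ]. Its compression to locally constant functions is a weighted shift matrix on words; matrices of this kind also appear in [PV]. After permuting rows and columns separately, it is a direct sum of $2\times2$ blocks. It can therefore be inverted with bounds independent of its size, and this yields the lower bounds. The structure resembles the Walsh model of the open baker's map, for which Nonnenmacher and Zworski [NZ] proved a fractal Weyl law.

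## 2. Coding of geodesics

In §§2–4 all constants are absolute, $x$ is large, and $\lambda=e^{-x}$.

Let $G$ be a finite connected trivalent ribbon graph with Euler characteristic $\chi$. It has $q=6|\chi|$ directed edges. A *path* $(e_0,\dots,e_n)$ is a sequence of consecutive directed edges without backtracking. It is *closed* if $n\ge1$ and $e_n=e_0$.

Each directed edge has two successors and two predecessors. In each case one is joined to it by a left turn and the other by a right turn. So the set $W_n$ of paths $(e_0,\dots,e_n)$ has $q2^n$ elements.

Give each unoriented edge a number $x_e\ge x$, and put $\lambda_e=e^{-x_e}$. For a step $e\to f$ define
$$\psi_{ef}(v)=\begin{cases}\lambda_f(1+v)&\text{for a left turn},\\ \lambda_f\,v/(1+v)&\text{for a right turn}.\end{cases}$$
For $w=(e_0,\dots,e_n)$ put $\psi_w=\psi_{e_{n-1}e_n}\circ\dots\circ\psi_{e_0e_1}$. This is the identity if $n=0$.

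We use the standard description of shear coordinates, due to Thurston and Fock [Fo]:

> The $x_e$ are coordinates of a convex cocompact surface $X$ homeomorphic to the open thickening of $G$. Its oriented closed geodesics correspond bijectively to closed paths $\gamma$ up to cyclic shift, primitive ones to primitive ones. The length $l(\gamma)$ is the translation length of the Möbius map $\psi_\gamma$. The width of a funnel is the sum of the $x_e$ around the corresponding face.

For $|v|\le\frac12$ we have $|\psi_{ef}(v)|\le2\lambda$ and $|\psi_{ef}'(v)|\le\lambda(1-|v|)^{-2}$. Hence
$$|\psi_w'(v)|\le C\lambda^n\qquad(w\in W_n,\ |v|\le\tfrac12,\ n\lambda\le2).\tag{3}$$

Each $\psi_{ef}$ maps $[0,2\lambda]$ into itself. For a closed path $\gamma=(e_0,\dots,e_k)$, let $v_0\in[0,2\lambda]$ be the attracting fixed point of $\psi_\gamma$, and put $v_{j+1}=\psi_{e_je_{j+1}}(v_j)$. Then
$$l(\gamma)=-\log\psi_\gamma'(v_0)=\sum_{j=1}^kx_{e_j}+\tau(\gamma),\qquad \tau(\gamma)=\sum_{\substack{0\le j<k\\ e_j\to e_{j+1}\text{ right}}}2\log(1+v_j).\tag{4}$$

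In particular $l(\gamma)\ge kx$. The expansion
$$\log Z(s)=-\sum_{k\ge1}\frac1k\sum_{\gamma\in W_k\text{ closed}}\frac{e^{-sl(\gamma)}}{1-e^{-l(\gamma)}}\tag{5}$$
therefore shows that
$$Z(s)\ne0\quad\text{and}\quad|\log Z(s)|\le Cq\qquad\text{if }\lambda^{\operatorname{Re}s}\le\tfrac14.\tag{6}$$

If $X$ is $x$-regular, then also $l(\gamma)\le k(x+5\lambda)$. The transition matrix of directed edges has spectral radius $2$, and $\delta$ is the abscissa of convergence of (5). Thus
$$\frac{\log2}{x+5\lambda}\le\delta\le\frac{\log2}x,\qquad\text{and so}\qquad T^\delta\asymp2^{(\log T)/x}\quad\text{for }1\le T\le\exp(e^x).\tag{7}$$

## 3. The refined transfer operator

Fix $n\ge0$ and a radius $r\in[4\lambda,\frac12]$. Put $N=q2^n$ and $\rho=2\lambda/r\le\frac12$. Let $\mathcal H$ be the direct sum, over $w\in W_n$, of copies of the Hardy space of the disc $|v|<r$. It has the orthonormal basis $\mathbf e_{w,k}=(v/r)^k$, where $w\in W_n$ and $k\ge0$.

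For $p=(e_0,\dots,e_{n+1})\in W_{n+1}$ write $p^-=(e_0,\dots,e_n)$ and $p^+=(e_1,\dots,e_{n+1})$. Put
$$\phi_p(v)=\begin{cases}0&\text{if the last turn of $p$ is left},\\2\log(1+\psi_{p^-}(v))&\text{if it is right},\end{cases}$$
$$a_p(v)=\lambda_{e_{n+1}}^s e^{-s\phi_p(v)}=\psi_{e_ne_{n+1}}'(\psi_{p^-}(v))^s .$$
Define
$$(\mathcal L_sh)_w(v)=\sum_{p:\,p^-=w}a_p(v)\,h_{p^+}(\psi_{e_0e_1}(v)).$$

Split $\mathcal H$ into the constants, of dimension $N$, and the functions vanishing at $0$. Accordingly write
$$\mathcal L_s=\begin{pmatrix}A&B\\B'&D\end{pmatrix}.$$
The nonzero entries of the $N\times N$ matrix $A$ are $A_{p^-p^+}=a_p(0)$. We write $\|\cdot\|_1$ for the trace norm.

**Lemma 1.** We have $Z(s)=\det(1-\mathcal L_s)$ for all $s$. Suppose moreover that $n\lambda\le2$, $|\operatorname{Re}s|\le6$ and $r|s|\lambda^n\le10$. Put $Y=\max_e|\lambda_e^s|$. Then
$$\|\mathcal L_s\mathbf e_{w,k}\|\le CY\rho^k,\qquad\|B'\|\le CYr|s|\lambda^n,$$
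$$\|B\|+\|D\|\le CY\rho,\qquad\|B\|_1+\|D\|_1\le CNY\rho.$$

*Proof.* The operator $h\mapsto a_p\cdot(h\circ\psi_{e_0e_1})$ sends $(v/r)^k$ to a function bounded by $\rho^k\sup|a_p|$. So $\mathcal L_s$ is an entire family of trace class operators.

The diagonal terms of $\mathcal L_s^k$ correspond to $k$-periodic sequences of edges, that is, to closed paths $\gamma\in W_k$. The term of $\gamma$ is a weighted composition operator with map $\psi_\gamma$. Its weight at the fixed point is
$$\prod_{j=0}^{k-1}\psi_{e_{j+n}e_{j+n+1}}'(v_{j+n})^s=e^{-sl(\gamma)}.$$
The trace of $h\mapsto a\cdot(h\circ\psi)$, where $\psi$ maps the disc compactly into itself and fixes $v_0$, is $a(v_0)/(1-\psi'(v_0))$ [Ru]. So this term has trace $e^{-sl(\gamma)}/(1-e^{-l(\gamma)})$. Comparing with (5) gives $Z(s)=\det(1-\mathcal L_s)$ for large $\operatorname{Re}s$, and hence for all $s$.

Next, $0\le\phi_p(0)\le4\lambda$, and $|\phi_p'|\le C\lambda^n$ by (3). So for $|v|\le r$,
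$$|a_p(v)|\le CY,\qquad|a_p(v)-a_p(0)|\le CYr|s|\lambda^n .$$
These give the operator norm bounds for each single term $p$. As a matrix indexed by $W_n$, the operator $\mathcal L_s$ has two nonzero entries in each row and each column. So the same bounds hold for $\mathcal L_s$, up to a factor $2$. Summing $\|\mathcal L_s\mathbf e_{w,k}\|$ over $w$ and $k\ge1$ gives the trace norm bounds. ∎

If in addition $\|D\|\le\frac12$, the Schur complement formula gives
$$Z(s)=\det(1-D)\det(1-A-R),\qquad R=B(1-D)^{-1}B',\qquad\|R\|\le CY^2|s|\lambda^{n+1}.\tag{8}$$

From here to the end of §4, $X$ is $x$-regular. For $|\operatorname{Re}s|\le6$, every $|\lambda_e^s|$, and hence $Y$, then equals $\lambda^{\operatorname{Re}s}(1+O(\lambda))$.

**Lemma 2.** Let $T\ge1$, $n\lambda\le2$ and $0<\sigma\le1$. Suppose that $\lambda^\sigma\le\frac1{12}$ and $\lambda(2+T\lambda^n)\le3\lambda^\sigma$. Then $Z$ has $O(N\sigma x)$ zeros in the disc $|s-\sigma-iT|\le3\sigma$. If the segment $[-\sigma,\sigma]+iT$ contains no zero, the change of $\arg Z$ along it is $O(N\sigma x)$.

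*Proof.* Take $r=1/(2+T\lambda^n)$, so that $\rho\le6\lambda^\sigma\le\frac12$. Note that $\sigma x\ge1$. Lemma 1 applies on the disc $|s-\sigma-iT|\le4\sigma$, where $Y\le C\lambda^{-3\sigma}$. By Hadamard's inequality, on that disc
$$\log|Z(s)|\le\sum_{w,k}\log(1+\|\mathcal L_s\mathbf e_{w,k}\|)\le N\sum_{k\ge0}\log(1+C\lambda^{-3\sigma}\rho^k)\le CN\sigma x.$$
At the centre, $\log|Z|\ge-Cq$ by (6). Jensen's formula gives the first claim.

For the second we use Backlund's argument [Ti, §9.4]. Multiply $Z$ by a unimodular constant so that it is positive at the centre. Apply Jensen's formula in the same way to $Z(u+iT)+\overline{Z(\bar u+iT)}$, on the disc $|u-\sigma|\le4\sigma$. This shows that $\operatorname{Re}Z$ has $O(N\sigma x)$ zeros on the segment. Between consecutive ones, $\arg Z$ changes by at most $\pi$. ∎

Take $\sigma=1$ in Lemma 2 and use (6). For $n\lambda\le2$ and any interval $I\subset[1,\lambda^{-n}]$ we get
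$$\#\{s:\ Z(s)=0,\ \operatorname{Re}s\ge-1,\ \operatorname{Im}s\in I\}\le Cqx\,2^n(|I|+1).\tag{9}$$

The next lemma is the key step.

**Lemma 3.** Let $n\ge1$. After permuting its rows and its columns, $A$ is the direct sum, over $u\in W_{n-1}$, of the matrices
$$\begin{pmatrix}1&1\\1&e^{-s\Delta_u}\end{pmatrix}\begin{pmatrix}e^{-s\xi_u}&0\\0&e^{-s\xi_u'}\end{pmatrix}.$$
Here $\xi_u,\xi_u',\Delta_u$ are real and independent of $s$, and
$$\xi_u,\ \xi'_u=x+O(\lambda),\qquad 2\lambda^ne^{-5n\lambda}\le\Delta_u\le2\lambda^n.$$

*Proof.* Fix $u=(e_1,\dots,e_n)$. The two rows $(e_0,u)$ have their nonzero entries exactly in the two columns $(u,f)$ and $(u,f')$, where $f$ and $f'$ are the left and right successors of $e_n$. As $u$ varies, these pairs partition the rows and the columns.

We have $\psi_{e_0e_1}(0)=0$ if the turn $e_0\to e_1$ is right, and $\psi_{e_0e_1}(0)=\lambda_{e_1}$ if it is left. Order the two rows in this way. The block then has the stated form, with
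$$\xi_u=x_f,\qquad\xi_u'=x_{f'}+2\log(1+\psi_u(0)),\qquad\Delta_u=2\log\frac{1+\psi_u(\lambda_{e_1})}{1+\psi_u(0)}.$$
By the mean value theorem, $\Delta_u=2\lambda_{e_1}\psi_u'(v)/(1+\psi_u(v))$ for some $v\in[0,\lambda]$. On $[0,2\lambda]$ we have $\lambda e^{-5\lambda}\le\psi'_{ef}\le\lambda$, and $\psi_u$ is a composition of $n-1$ such maps. The bounds follow. ∎

## 4. Proofs of Theorems B and A

### Proof of B(i)

Since $\eta(t)\le\min(1,t\lambda^n)$, condition (1) implies
$$\lambda^\sigma\le c_0,\qquad n\lambda\le c_0,\qquad\lambda(2+T_2\lambda^n)\le3c_0\lambda^\sigma .$$
Take $r=1/(2+T_2\lambda^n)$, and let $s=-\sigma+it$ with $T_1\le t\le T_2$. Then $Y\asymp\lambda^{-\sigma}$ and $Y\rho\le Cc_0$. For small $c_0$, Lemma 1 applies and gives $\|D\|\le\frac12$ and $\|D\|_1\le N$.

We claim two things.

(a) The matrix $A$ is invertible, and $\|A^{-1}\|\le C\lambda^\sigma/\eta(t)$.

(b) As $t$ decreases from $T_2$ to $T_1$, $\arg\det A$ increases by $N(x+O(\lambda))(T_2-T_1)+O(N)$.

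First let $n\ge1$. For $\varrho\ge1$ and real $\varphi$ we have $|1-\varrho e^{i\varphi}|\ge|1-e^{i\varphi}|$. So Lemma 3 and (1) give
$$|1-e^{-s\Delta_u}|\ge2|\sin(t\Delta_u/2)|\ge2\bigl(\eta(t)-5n\lambda\cdot t\lambda^n\bigr)\ge\eta(t).$$
Inverting each $2\times2$ block proves (a). Lemma 3 also gives
$$\det A=\pm e^{-s\Lambda}\prod_{u}(1-e^{s\Delta_u}),\qquad\Lambda=\sum_u(\xi_u+\xi_u'+\Delta_u)=N(x+O(\lambda)).$$
Each factor $1-e^{s\Delta_u}$ has positive real part, because $\operatorname{Re}s<0$. This proves (b).

Now let $n=0$, so that $A_{ef}=\lambda_f^s$ for each step $e\to f$. Group the rows by terminal vertex and the columns by initial vertex. Each block is $(J-I)\operatorname{diag}(\lambda_f^s)$, where $J$ is the $3\times3$ matrix of ones. Since $J-I$ is invertible, (a) and (b) follow.

By (8),
$$Z(s)=\det(-A)\,\det(1-D)\,\det(1-Q),\qquad Q=A^{-1}(1-R).$$
By (a), (8) and (1),
$$\|Q\|\le C\,\frac{\lambda^\sigma+\lambda^{1-\sigma}\,t\lambda^n}{\eta(t)}\le Cc_0\le\tfrac12 .$$
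So $Z$ does not vanish on this vertical segment. The power series of $\log(1-D)$ and $\log(1-Q)$ give continuous logarithms of the last two determinants, of size $O(N)$. Hence (b) also holds for $\arg Z$.

Apply the argument principle to the rectangle $[-\sigma,\sigma]+i[T_1,T_2]$. By (6), the right side contributes $O(q)$, and there are no zeros to its right. By Lemma 2, the horizontal sides contribute $O(N\sigma x)$. If a horizontal side contains zeros, there are $O(N\sigma x)$ of them by the same lemma, and we move that side slightly inward. Since $\sigma x\ge1$, this proves (i). ∎

### Proof of B(ii)

If $n=0$, then (1) holds on all of $[1,T]$, and (i) gives the result.

Let $n\ge1$, and put $\alpha=t\lambda^n$ and $\Theta=T\lambda^n$. If $c_1$ is small and $C_1$ is a suitable constant, the inequality in (1) holds in both of the following cases:

* $C_1\lambda^\sigma\le\alpha\le\pi/2$;
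* $\pi/2\le\alpha\le\Theta$, and $|\alpha-j\pi|\ge C_1\beta$ for all integers $j\ge1$.

Remove from $[1,T]$ those $t$ with $\alpha<C_1\lambda^\sigma$, and those with $|\alpha-j\pi|<C_1\beta$ for some $j\ge1$. We may assume $C_1\beta\le1$, so only $j\le\Theta$ can occur. The removed set has length at most
$$\lambda^{-n}(C_1\lambda^\sigma+2C_1\beta\Theta)\le3C_1\beta T.$$
This set and its complement each consist of $O(1+\Theta)$ intervals. Also $1+\Theta\le1+\lambda T\le\beta T$.

Apply (i) to each remaining interval. Apply (9), with $n+1$ in place of $n$, to each removed interval. This is allowed because $(n+1)\lambda\le\beta$ and $T\lambda^{n+1}\le\beta$. Summing gives
$$N(\sigma,T)=\frac{Nx}{2\pi}\,T+O(Nx\beta T).\qquad∎$$

### Proof of B(iii)

By (6), $\operatorname{Re}s\le1$, so $|s|\le2t$. Put $\alpha=t\lambda^n$ and $r=1/(2+\alpha)$. Then $\rho\le4\kappa$ and $Y\rho\le C\kappa$. So (8) applies, and
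$$\|R\|\le CY^2\lambda\alpha\le CY\kappa.$$
Since $Z(s)=0$, there is a unit vector $h$ with $h=Ah+Rh$. Taking norms and multiplying by $e^{x\operatorname{Re}s}\asymp Y^{-1}$ gives
$$\Bigl|\,e^{x\operatorname{Re}s}-\|e^{x\operatorname{Re}s}Ah\|\,\Bigr|\le C\kappa .$$
By Lemma 3, $e^{-s\Delta_u}=e^{-2i\alpha}+O(\lambda+n\lambda\alpha)$. Hence every singular value of $e^{x\operatorname{Re}s}A$ is within $O(\kappa)$ of a singular value of
$$\begin{pmatrix}1&1\\1&e^{-2i\alpha}\end{pmatrix}.$$
These singular values are $2|\cos(\alpha/2)|$ and $2|\sin(\alpha/2)|$. ∎

### Proof of (2) and Theorem A

Let $1\le T\le\exp(e^{\sigma x})$ with $\sigma x\ge1$. Put $n=\lfloor\sigma+(\log T)/x\rfloor$, and let $d$ be the distance from $\log T$ to $x(\mathbb Z-\sigma)$. Then $n\le\lambda^{-\sigma}$, so $b\le2\lambda^{1-\sigma}$. Therefore
$$\beta\le T^{-1}+e^{-\sigma x}+2e^{-(1-\sigma)x}+3e^{-d}.\tag{10}$$
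Together with B(ii), this proves (2).

Under the hypotheses of Theorem A we have $x\ge2K$. So there is $T'\in[e^{-K}T,T]$ for which $d\ge K/2$. For this $T'$, (10) gives $\beta\le7e^{-K/2}$. If $K$ is a large enough constant, B(ii) and (7) give
$$N(\sigma,T)\ge N(\sigma,T')\ge c\,qx\,T^{1+\delta}.$$
The upper bound follows from (7) and from (9) with $n=\lceil(\log T)/x\rceil$. ∎

## 5. Proof of Theorem C

Constants may now depend on $M$ and the $n_i$. Let $G$ be the planar theta graph, with two vertices and edges $1,2,3$. Put
$$m_1=n_1+n_3-n_2,\qquad m_2=n_1+n_2-n_3,\qquad m_3=n_2+n_3-n_1 .$$
These are positive integers of equal parity, with sum $\nu$. The shears $x_i=m_i\ell/2$ give the funnel widths $n_1\ell,n_2\ell,n_3\ell$. So §2 and Lemma 1 apply with $x=\ell/2$ and $\lambda_i=\lambda^{m_i}$.

As in [LMPT], we expand lengths in powers of $\lambda$. Replace $\lambda$ by a formal variable $y$. The maps $\psi_{ef}$ become $y$-adic contractions of $y\mathbb Q[[y]]$. So the quantities $\phi_p(0)$, $v_j$ and $\tau(\gamma)$ become elements of $y\mathbb Q[[y]]$. For a series $F=\sum c_jy^j$ write
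$$\langle\theta,F\rangle=\sum_{j=1}^M\theta_jc_j.$$
For a closed path $\gamma$, let $m(\gamma)$ be the sum of the $m_i$ along it. This is even, because closed paths have an even number of steps.

Take $n=M+1$. Define $P_M(z;\theta)=\det(1-A^0)$, where $A^0$ is indexed by $W_n$ and has the nonzero entries
$$A^0_{p^-p^+}=z^{m_{e_{n+1}}/2}\,e^{-i\langle\theta,\phi_p(0)\rangle}.$$
For $v\in y\mathbb Q[[y]]$ we have $\phi_p(v)\equiv\phi_p(0)\pmod{y^{M+1}}$. So expanding $\log\det$ in traces gives the following identity of formal power series in $z$:
$$P_M(z;\theta)=\prod_{\gamma\text{ primitive}}\Bigl(1-z^{m(\gamma)/2}e^{-i\langle\theta,\tau(\gamma)\rangle}\Bigr).\tag{11}$$
In particular, only integer powers of $z$ occur.

For $\theta=0$, the product (11) is the determinant $\det(1-U)\det(1+U)$ of the weighted edge matrix of $G$, where $U=(J-I)\operatorname{diag}(z^{m_i/2})$. Since $\det(1\mp U)=1-\sum z^{n_i}\mp2z^{\nu/2}$, we get $P_M(z;0)=P(z)$.

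### Proof of (i)

Apply Lemma 1 with $r=\frac12$ and $s=it+\zeta/\ell$. Here $N$ is fixed, $Y=O(1)$, $\rho\to0$ and $|s|\lambda^n\to0$. Since $B'$ has rank at most $N$, all of $B,B',D$ tend to zero in trace norm. Thus $Z(s)-\det(1-A)\to0$.

Each $\phi_p(0)$ is analytic in $\lambda$ near $0$. So with $\theta_j=t\lambda^j$,
$$s\,\phi_p(0)=i\langle\theta,\phi_p(0)\rangle+O(T\lambda^{M+1}+\lambda).$$
Hence $A-A^0\to0$, where $z^{1/2}=e^{-(\zeta+i\ell t)/2}$. ∎

### Proof of (ii)

The frequencies in $\theta$ are rational. So the function $F(\zeta)=P_M(e^{-\zeta-i\theta_0};\theta)$ depends only on the class of $(\theta_0,\theta)$ in a torus $\mathbb T=(\mathbb R/2\pi q_0\mathbb Z)^{M+1}$, for some integer $q_0$.

For almost every point of $\mathbb T$, the polynomial $P_M(\cdot\,;\theta)$ has $d_M$ roots, all nonzero, and none with argument $-\theta_0$. We can therefore choose $K$ and $\varepsilon'>0$ so that the following holds on an open set $\Omega\subset\mathbb T$ of normalized measure greater than $1-\varepsilon$. The function $F$ has exactly $d_M$ zeros in the rectangle $|\operatorname{Re}\zeta|<K$, $0<\operatorname{Im}\zeta<2\pi$, and $|F|>\varepsilon'$ on its boundary.

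Let $t$ be uniformly distributed in $[0,T]$. For every nonzero integer vector $(k_0,\dots,k_M)$,
$$T\,|k_0\ell+k_1\lambda+\dots+k_M\lambda^M|\to\infty .$$
By Weyl's criterion, $(t\ell,t\lambda,\dots,t\lambda^M)$ equidistributes in $\mathbb T$. So for large $\ell$ it lies in $\Omega$ with probability greater than $1-\varepsilon$. For such $t$, part (i) and Rouché's theorem give the claim. ∎

### Proof of (iii)

For unequal $m_i$, the numbers $\Delta_u$ have different orders of magnitude, and the argument of §4 fails. We will instead isolate, inside (11), a subsystem on which they all have the same order.

A *uniform subsystem* is a directed multigraph $H$ with the following three properties.

* Its vertices are directed edges $e$ of $G$, all with the same exponent $m_e=m$.
* Its arrows are paths $(e_0,\dots,e_j)$ between such edges, all with the same weight $m_{e_1}+\dots+m_{e_j}=\mu>0$.
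* Exactly two arrows leave each vertex, and their first turns differ. Exactly two arrows arrive at each vertex, and their last turns differ.

Let $P_H$ be the product (11) taken over the primitive cycles of $H$.

**Lemma 4.** Suppose that $H$ has $V$ vertices and that $M\ge m$. Put $k=1+\lfloor(M-m)/\mu\rfloor$. Then $P_H$ is a polynomial in $z$ of degree exactly $V2^k\mu/2$.

*Proof.* For an arrow $a$, let $\Phi_a(v)$ be the sum of $2\log(1+v_j)$ over its right turns, where $v_j$ is the orbit of $v_0=v$ along $a$. For $v,v'\in y\mathbb Q[[y]]$, the formulas for $\psi_{ef}$ give
$$\begin{aligned}\psi_a(v)&=y^m(\epsilon_a+O(y)),\\ \psi_a(v)-\psi_a(v')&=y^\mu(v-v')(1+O(y)),\\ \Phi_a(v)-\Phi_a(v')&=(v-v')(2\epsilon'_a+O(y)).\end{aligned}\tag{12}$$
Here $\epsilon_a=1$ if the last turn of $a$ is left, and $\epsilon_a'=1$ if its first turn is right. Otherwise they are $0$.

Let $\mathcal A$ be the matrix indexed by the $V2^k$ sequences of $k$ consecutive arrows, with nonzero entries
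$$\mathcal A_{(a_0,\dots,a_{k-1}),(a_1,\dots,a_k)}=\exp\Bigl(-i\bigl\langle\theta,\ \Phi_{a_k}(\psi_{a_{k-1}}\circ\dots\circ\psi_{a_0}(0))\bigr\rangle\Bigr).$$
The point of a periodic orbit at a vertex of $H$ lies in $y^m\mathbb Q[[y]]$. By (12), replacing the argument $0$ by such a point changes the series by $O(y^{m+k\mu})$, and $m+k\mu>M$. Expanding in traces therefore gives
$$P_H=\det(1-z^{\mu/2}\mathcal A).$$

As in Lemma 3, $\mathcal A$ splits into $2\times2$ blocks, in which only $a_0$ and $a_k$ vary. By (12), the determinant of each block is a unimodular factor times $1-e^{-i\langle\theta,\Delta\rangle}$, where
$$\Delta=2y^{m+(k-1)\mu}(1+O(y)).$$
Since $m+(k-1)\mu\le M$, the linear form $\langle\theta,\Delta\rangle$ is not identically zero. Hence $\det\mathcal A$ is not identically zero. ∎

Setting $\theta=0$ shows that $d_M\ge\nu$, with equality for $M=0$. This proves the lower bound for $M<\nu$.

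**Equal exponents.** Suppose that all $m_i$ equal $m$. Let $H$ consist of all six directed edges and all single steps, so that $\mu=m$ and $P_H=P_M$. Lemma 4 gives $d_M=\nu2^{\lfloor M/m\rfloor}$ for $M\ge m$. This proves (iii) in this case.

**Unequal exponents.** Relabel the edges so that $m_1\le m_2\le m_3$, and let $M\ge\nu$. A closed path gives a cyclic word in $1,2,3$ with no two consecutive letters equal. Call an occurrence of $i$ a *switch* if its two neighbours differ. Let $S_i(\gamma)$ be the number of switches at $i$.

*Step 1. We show that*
$$\tau(\gamma)\equiv\sum_{i=1}^3S_i(\gamma)\log(1+y^{m_i})\pmod{y^{m_1+m_2}}.\tag{13}$$

Modulo $y^{m_1+m_2}$, the orbit point $v_j$ equals $y^{m_{e_j}}$ if the turn into $e_j$ is left, and $0$ otherwise. So by (4), each passage through $i$ that enters by a left turn and leaves by a right turn contributes $2\log(1+y^{m_i})$. Other passages contribute nothing. We must show that the contributing passages make up half of the switches at $i$.

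The cyclic orders at the two vertices are opposite. Name the vertices $o,o'$ so that $i\to i+1$ is a left turn at $o$, with indices modulo $3$. In either direction of travel, the contributing passages are exactly those with neighbour $i-1$ at $o$ and neighbour $i+1$ at $o'$. The other switches have these two neighbours exchanged.

Let $c_i$ be the number of occurrences of $i$. At either vertex, the number of turns between $i$ and $i-1$ is $(c_i+c_{i-1}-c_{i+1})/2$. So the passages through $i$ with neighbour $i-1$ at $o$ are as many as those with neighbour $i-1$ at $o'$. Remove the passages that have neighbour $i-1$ at both. What remains shows that the two kinds of switch are equally numerous, which proves (13).

*Step 2. There is a labelling $\{e,f,g\}=\{1,2,3\}$ such that $S_f+S_g$ is a fixed linear combination of the coefficients $\tau_1,\dots,\tau_M$ of $\tau=\sum\tau_jy^j$.*

This follows from (13). Below, $c$ is the coefficient of $y^{m_2}$ in $\log(1+y^{m_1})$.

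* If $m_1=m_2<m_3$, then $\tau_{m_1}=S_1+S_2$. Take $e=3$.
* If $m_1<m_2<m_3$, then $\tau_{m_1}=S_1$ and $\tau_{m_2}=S_2+cS_1$. Take $e=3$.
* If $m_1<m_2=m_3$, then $\tau_{m_1}=S_1$ and $\tau_{m_2}=S_2+S_3+cS_1$. Take $e=1$.

*Step 3. Put*
$$\omega(\gamma)=\frac{2m(\gamma)}\nu-S_f(\gamma)-S_g(\gamma).$$
*Then $\omega(\gamma)\ge0$, with equality exactly when $\gamma$ is a concatenation of the blocks $efg$ and $egf$.*

If $e$ does not occur in $\gamma$, there are no switches and $\omega(\gamma)>0$. Otherwise cut $\gamma$ into pieces $eu$, where $u$ is a nonempty alternating word in $f,g$. If $u$ has one letter, it contains no switch, so the piece contributes a positive amount to $\omega$. If $u$ has at least two letters, its switches are exactly its first and last letters. The piece then has weight at least $\nu$, with equality exactly when $u$ has two letters. This proves the claim.

*Step 4. Conclusion.* By Step 2, $\omega$ is a linear function of $(m(\gamma),\tau_1(\gamma),\dots,\tau_M(\gamma))$. It therefore defines a grading of the monomials $z^je^{-i\theta\cdot a}$ that is additive under multiplication. These monomials are linearly independent.

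By Step 3, every monomial in every factor of (11) has nonnegative grade. So the grade-zero part of $P_M$ is the product over the paths with $\omega(\gamma)=0$.

These paths are the cycles of a uniform subsystem $H$. Its vertices are the two orientations of $e$, and its arrows are the paths $efge$ and $egfe$. Thus $V=2$, $m=m_e$ and $\mu=\nu$. Every monomial of $P_H$ occurs in $P_M$ with the same coefficient, so Lemma 4 gives
$$d_M\ge\deg P_H=\nu\,2^{1+\lfloor(M-m_e)/\nu\rfloor}\ge\nu\,2^{\lfloor M/\nu\rfloor}.\qquad∎$$
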